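# Free products and the conjectures P1–P15 for Hecke algebras with unequal parameters

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be a *weighted Coxeter group*: a Coxeter group with a finite set $S$ of simple reflections and a weight function $L$ taking positive integer values on $S$. The Kazhdan–Lusztig basis $\{c_x\}$ of its Hecke algebra determines preorders on $W$, a decomposition into cells, a function $\mathbf a$ and a subset $\mathcal D$. In [L2, §14] Lusztig conjectured fifteen properties P1–P15 of these objects (see 0.3). They underlie the asymptotic ring and the theorem of [L3] on the action of the longest element, which extends [M]. They are also used for the cactus group actions in [B], [DP].

The conjectures hold when $L$ is the length function ([L2, §15], [EW], [CH]) and in the quasisplit case [L2, §16]. Further families are treated in [G], [GP1], [GP2], [SY], [X], [GX]. The general case is open.

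In [L2, §14], P4–P14 are deduced from P1–P3 and an auxiliary property. The two-variable identity P15 is not among these deductions. For equal parameters it is obtained ([L1], [L2, 15.7]) from the following property.

(R) *If $x\le_{\mathcal L}y$ and $x\sim_{\mathcal{LR}}y$, then $x$ and $y$ have the same right descent set.*

That argument needs the coefficients of $c_sc_w$ for $sw>w$ to be constants. This fails for unequal parameters, where P15 has required separate verification; see [G].

We show that the conjectures largely reduce to (R), if they are regarded as assertions about all weighted Coxeter groups at once. We use two more properties, of which the first is a special case of (R).

(C) *If $s\ne t$ are commuting simple reflections, then $s$ and $st$ lie in different two-sided cells.*

(D) *No left cell contains two elements of $\mathcal D$.*

Call a property *universal* if every weighted Coxeter group has it. Our results are the following (see 2.4–2.6).

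(a) *P1 is universal if and only if (C) is. In that case P4, P7, P8, P12, P14 are universal.*

(b) *(R) is universal if and only if the ten properties P1, P4, P7–P12, P14, P15 are.*

(c) *P1–P15 are universal if and only if (R) and (D) are.*

In this sense P1 implies P4, and P15 is redundant. Moreover, the degree bound P1 and the identity P15 both follow from a statement which involves only the cell preorders and descent sets.

The method is to adjoin to $W$ free generators of suitably chosen weights. A generator of weight $k$ isolates the terms of degree $\ge k$ in the structure constants of $W$. A failure of P1, P4 or P15 in $W$ then becomes a failure of (R) in an explicit group of rank at most $|S|+3$.

We do not prove (R) or (D), so the conjectures themselves remain open. The larger groups are used in an essential way: we do not claim these implications within a single group.

Lemma 1.2 extends the multiplication formulas for the infinite dihedral group in [L2, §7]; compare [SY]. The associativity argument in 1.7 is the one of [L2, §14]. Decreasing induction on $\mathbf a$ is used in [X], and P7 is derived from an inner product in [GP2].

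**0.2.** *Notation.* Let $\mathcal A=\mathbf Z[v,v^{-1}]$. For $f\in\mathcal A$ let $\deg f$ be the largest exponent in $f$, with $\deg0=-\infty$. The Hecke algebra $\mathcal H=\mathcal H(W)$ has the $\mathcal A$-basis $\{T_x\}$, with $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. Put $\mathcal H_{<0}=\sum_xv^{-1}\mathbf Z[v^{-1}]T_x$. Then $c_x=\sum_yp_{y,x}T_y$ is the only bar-invariant element of $T_x+\mathcal H_{<0}$ [L2, 5.2].

We write $c_xc_y=\sum_zh_{x,y,z}c_z$. Each $h_{x,y,z}$ is invariant under $v\mapsto v^{-1}$. The antiautomorphism $\flat$ sends $c_x$ to $c_{x^{-1}}$. Let $\tau(h)$ be the coefficient of $T_1$ in $h$. Since $\tau(T_xT_y)=\delta_{xy,1}$ [L2, 10.4], we have
$$\tau(c_xc_y)\in\delta_{xy,1}+v^{-1}\mathbf Z[v^{-1}].\tag{a}$$

The preorders $\le_{\mathcal L}$, $\le_{\mathcal R}$ are generated by the relations $z\le_{\mathcal L}y$, $z\le_{\mathcal R}x$ for $h_{x,y,z}\ne0$. Together they generate $\le_{\mathcal{LR}}$. Let $\mathcal R(x)=\{s\in S;\ xs<x\}$. By [L2, 8.6],
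$$x\le_{\mathcal L}y\ \Longrightarrow\ \mathcal R(x)\supset\mathcal R(y).\tag{b}$$

Let $\mathbf a(z)=\max_{x,y}\deg h_{x,y,z}$. By [CH] and [L2, 13.5], $\mathbf a$ is bounded on any weighted Coxeter group. We denote its maximum on $W$ by $N$; its value is determined in [HX]. Let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$.

The polynomial $\tau(c_z)=p_{1,z}$ is nonzero [L2, 5.4]. We write its leading term as $n_zv^{-\Delta(z)}$ and set $\mathcal D=\{z;\ \mathbf a(z)=\Delta(z)\}$. The numbers $\mathbf a(z)$, $\Delta(z)$, $n_z$ are unchanged by $z\mapsto z^{-1}$. By (b), $1\le_{\mathcal L}z$ forces $z=1$; hence $\mathbf a(1)=0$.

If $W$ is a standard parabolic subgroup of a weighted Coxeter group $G$, then $c_x$, $h_{x,y,z}$, $\Delta(z)$ for $x,y,z\in W$ are the same in both groups. So preorder relations in $W$ remain valid in $G$, and $\mathbf a(z)$ does not decrease on passing to $G$.

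A free product $W_1*W_2$ is a weighted Coxeter group, with $m_{st}=\infty$ for $s\in W_1$, $t\in W_2$. We write $\langle r\rangle$ for a weighted Coxeter group of order 2 with generator $r$. In it, $p_{1,r}=v^{-L(r)}$ and $\mathbf a(r)=\Delta(r)=L(r)$.

**0.3.** Let $v'$ be a second indeterminate, and let $h'_{x,y,z}$ be $h_{x,y,z}$ with $v$ replaced by $v'$. Put
$$F_{x,w,x',y}=\sum_{u\in W}\bigl(h_{x,w,u}\,h'_{u,x',y}-h'_{w,x',u}\,h_{x,u,y}\bigr).$$
The properties of [L2, 14.2] are as follows.

- P1. $\mathbf a(z)\le\Delta(z)$.
- P2. If $d\in\mathcal D$ and $\gamma_{x,y,d}\ne0$, then $x=y^{-1}$.
- P3. For each $y$, exactly one $d\in\mathcal D$ has $\gamma_{y^{-1},y,d}\ne0$.
- P4. If $z'\le_{\mathcal{LR}}z$, then $\mathbf a(z')\ge\mathbf a(z)$.
- P5. If $d\in\mathcal D$ and $\gamma_{y^{-1},y,d}\ne0$, then $\gamma_{y^{-1},y,d}=n_d=\pm1$.
- P6. If $d\in\mathcal D$, then $d^2=1$.
- P7. $\gamma_{x,y,z}=\gamma_{y,z,x}$.
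- P8. If $\gamma_{x,y,z}\ne0$, then $x\sim_{\mathcal L}y^{-1}$, $y\sim_{\mathcal L}z^{-1}$, $z\sim_{\mathcal L}x^{-1}$.
- P9. If $z'\le_{\mathcal L}z$ and $\mathbf a(z')=\mathbf a(z)$, then $z'\sim_{\mathcal L}z$.
- P10, P11. The same as P9, with $\mathcal R$, respectively $\mathcal{LR}$, in place of $\mathcal L$.
- P12. The $\mathbf a$-function of a standard parabolic subgroup is the restriction of that of $W$.
- P13. Each left cell $\Gamma$ contains exactly one $d\in\mathcal D$, and $\gamma_{x^{-1},x,d}\ne0$ for all $x\in\Gamma$.
- P14. $z\sim_{\mathcal{LR}}z^{-1}$.
- P15. If $\mathbf a(w)=\mathbf a(y)$, then $F_{x,w,x',y}=0$.

## 1. Preliminaries

**1.1.** Put $e_0=1$ and $e_j=v^j+v^{-j}$ for $j>0$. Define an additive map $f\mapsto\{f\}$ of $\mathcal A$ by $\{v^j\}=e_j$ for $j\ge0$ and $\{v^j\}=0$ for $j<0$. Then $\{f\}$ is bar-invariant and $f-\{f\}\in v^{-1}\mathbf Z[v^{-1}]$. Also, $\{f\}\ne0$ exactly when $\deg f\ge0$.

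**Lemma 1.2.** *Let $x,y\in W_1$ and $w\in W_2-\{1\}$. In the Hecke algebra of $W_1*W_2$ we have*
$$c_xc_wc_y=c_{xwy}+\sum_{z\in W_1}\{p_{1,w}h_{x,y,z}\}\,c_z,\tag{a}$$
$$p_{1,xwy}=\sum_{z\in W_1}\bigl(p_{1,w}h_{x,y,z}-\{p_{1,w}h_{x,y,z}\}\bigr)p_{1,z}.\tag{b}$$

For $x',y'\in W_1$ and $w'\in W_2-\{1\}$, lengths add in the product $x'w'y'$. Hence
$$c_xc_wc_y=\sum_{x',y'}\sum_{w'\ne1}p_{x',x}\,p_{w',w}\,p_{y',y}\,T_{x'w'y'}+\sum_zp_{1,w}h_{x,y,z}c_z.$$
The first sum lies in $T_{xwy}+\mathcal H_{<0}$ and is killed by $\tau$. Therefore $c_xc_wc_y-\sum_z\{p_{1,w}h_{x,y,z}\}c_z$ is a bar-invariant element of $T_{xwy}+\mathcal H_{<0}$. This gives (a), and applying $\tau$ gives (b). ∎

**Lemma 1.3.** *Let $z\in W_1$, let $m$ be the value of $\mathbf a(z)$ in $W_1$, and let $w\in W_2-\{1\}$. The following hold in $W_1*W_2$.*

(a) *If $\Delta(w)\le m$, then $z\le_{\mathcal{LR}}w$.*

(b) *For any $x\in W_1$ we have $\mathbf a(xwz)\ge m$.*

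Choose $y_1,y_2\in W_1$ with $\deg h_{y_1,y_2,z}=m$. If $\Delta(w)\le m$, then $\{p_{1,w}h_{y_1,y_2,z}\}\ne0$. By 1.2(a), $c_z$ then occurs in $c_{y_1}c_wc_{y_2}$, which proves (a).

Modulo $\mathcal H(W_1)$, formula 1.2(a) gives
$$c_{xwy_1}c_{y_2}\equiv c_xc_wc_{y_1}c_{y_2}\equiv\sum_{u\in W_1}h_{y_1,y_2,u}\,c_{xwu}.$$
So $h_{xwy_1,y_2,xwz}=h_{y_1,y_2,z}$, which proves (b). ∎

**1.4.** Consider $W\times\langle q\rangle$ with $L(q)=j$. The element $c_q$ is central, $c_q^2=e_jc_q$, and $c_{zq}=c_zc_q$ for $z\in W$. Thus, for $u,z\in W$,
$$\Delta(zq)=\Delta(z)+j,\qquad\mathbf a(zq)\ge\mathbf a(z)+j,\qquad u\le_{\mathcal L}z\Rightarrow uq\le_{\mathcal L}zq.\tag{a}$$

The next lemma identifies the leading coefficient of $F$ with a structure constant of a larger group.

**Lemma 1.5.** *Let $x,w,x',y\in W$ be such that $F=F_{x,w,x',y}\ne0$, and let $k$ be the degree of $F$ in $v'$. Then $1\le k\le N$. In $(W\times\langle q\rangle)*\langle r\rangle$ with $L(r)=k$, we have*
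$$yq\le_{\mathcal L}wqrx'\le_{\mathcal R}wq.$$

Write $F=\sum_jF_jv'^j$ with $F_j\in\mathcal A$. We have $F_j=F_{-j}$, and $F_j=0$ for $j>N$. By associativity in $\mathcal H$, the polynomial $F$ vanishes at $v'=v$. So $F$ cannot be independent of $v'$, and $1\le k\le N$.

For any $w_1\in W$, formula 1.2(a) gives
$$c_{w_1q}\,c_r\,c_{x'}=c_{w_1qrx'}+\sum_{u\in W}\{v^{-k}h_{w_1,x',u}\}\,c_{uq}.\tag{a}$$
In particular $wqrx'\le_{\mathcal R}wq$.

Multiply (a), with $w_1=w$, on the left by $c_x$. Expand the left side using $c_xc_{wq}=\sum_uh_{x,w,u}c_{uq}$, followed by (a) with $w_1=u$. Comparing coefficients of $c_{yq}$, we find
$$h_{x,wqrx',yq}=\sum_u\bigl(h_{x,w,u}\{v^{-k}h_{u,x',y}\}-\{v^{-k}h_{w,x',u}\}h_{x,u,y}\bigr)=\sum_jF_j\{v^{j-k}\}=F_k.$$
This is nonzero, so $yq\le_{\mathcal L}wqrx'$. ∎

**1.6.** The rest of this section concerns a single group $W$. Let $V=\bigoplus_z\mathbf Zc_z$. Each $h\in\mathcal H$ can be written uniquely as $\sum_jv^j\pi_j(h)$ with $\pi_j(h)\in V$. For $m\ge0$, let $V_m$ be the span of the $c_z$ with $\mathbf a(z)\ge m$, and $V^m$ the span of those with $\mathbf a(z)=m$.

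A *bounding family* is a family $(U_m)_{m\ge0}$ of subgroups of $V$ such that, for each $m$:

1. $V_m\subset U_m$;
2. $\mathcal AU_m$ is a left ideal of $\mathcal H$;
3. $\deg\tau(\eta)\le-m$ for all $\eta\in U_m$.

Consider the condition
$$\mathbf a(z)\le\Delta(u)\quad\text{whenever }u\le_{\mathcal L}z.\tag{$*$}$$
It follows from P1 and P4. If $(*)$ holds, then $W$ has a bounding family: let $U_m$ be spanned by the $c_u$ such that $u\le_{\mathcal L}z$ for some $z$ with $\mathbf a(z)\ge m$.

**Lemma 1.7.** *Assume that $W$ has a bounding family. Then P1, P4, P7 hold, and for $x,y\in W$ we have*
$$\sum_{d\in\mathcal D}\gamma_{x,y,d}\,n_d=\delta_{xy,1}.\tag{a}$$

Conditions 1 and 3 give P1. For $\xi,\eta\in V$ and $j\ge0$ we have $\pi_j(\xi\eta)\in V_j$. Let $\xi\circ_j\eta$ be its component in $V^j$, so that
$$c_x\circ_jc_y=\sum_{\mathbf a(z)=j}\gamma_{x,y,z^{-1}}c_z.$$
Define an additive map $\nu:V\to\mathbf Z$ by $\nu(c_z)=n_z$ for $z\in\mathcal D$ and $\nu(c_z)=0$ otherwise. By P1,

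(b) $\nu(\xi\circ_j\eta)$ is the coefficient of $v^{-j}$ in $\tau(\pi_j(\xi\eta))$.

Define a bilinear form on $V$ by $(c_x,c_y)=\delta_{xy,1}$. Taking the constant term of $\tau(\xi\eta)$ and using 0.2(a), we get
$$\sum_{j\ge0}\nu(\xi\circ_j\eta)=(\xi,\eta).\tag{c}$$
This proves (a).

We now prove the following by decreasing induction on $m$.

(d) *$\mathcal AV_m$ is a two-sided ideal, and $c_x\circ_mc_y=0$ unless $\mathbf a(x)=\mathbf a(y)=m$.*

This is clear for $m>N$. Fix $m$, assume (d) for all larger values, and write $\circ$ for $\circ_m$.

*The product $\circ$ is associative.* Let $\mathbf a(z)=m$, and consider
$$\sum_uh_{x,y,u}h_{u,w,z}=\sum_uh_{y,w,u}h_{x,u,z}.$$
The terms with $\mathbf a(u)>m$ vanish, because $\mathcal AV_{m+1}$ is an ideal. Those with $\mathbf a(u)<m$ have degree $<2m$. Comparing coefficients of $v^{2m}$ gives associativity.

*If $\eta\in U_m$ involves no $c_z$ with $\mathbf a(z)>m$, then*
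$$\nu(\xi\circ\eta)=(\xi,\eta)\quad\text{for all }\xi\in V.\tag{e}$$
Indeed, the terms of (c) with $j>m$ vanish by the induction hypothesis. For $j<m$ we have $\pi_j(\xi\eta)\in U_m$ by condition 2, so the corresponding term vanishes by (b) and condition 3.

In particular (e) applies to every $\eta\in V^m$. Let $\mathbf a(z)=m$. Using (e) twice, we obtain
$$\gamma_{x,y,z}=(c_x\circ c_y,c_z)=\nu(c_x\circ c_y\circ c_z)=(c_x,c_y\circ c_z).$$
Since $c_y\circ c_z\in V^m$, it follows that

(f) *if $\mathbf a(z)=m$ and $\gamma_{x,y,z}\ne0$, then $\mathbf a(x)=m$ and $\gamma_{x,y,z}=\gamma_{y,z,x}$.*

Applying (f) again to $(y,z,x)$ gives $\mathbf a(y)=m$. This proves the second assertion of (d).

Next let $\eta\in U_m$. By condition 1 we may subtract its component in $V_m$, and so assume that it involves only $c_z$ with $\mathbf a(z)<m$. Then $\eta^\flat\circ\eta=0$, and (e) gives $(\eta^\flat,\eta)=0$. This number is the sum of the squares of the coefficients of $\eta$, so $\eta=0$. Hence $U_m=V_m$. The left ideal $\mathcal AV_m$ is stable under $\flat$, so it is two-sided. This completes the induction.

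P4 follows from (d). By (f), if one of $\gamma_{x,y,z}$, $\gamma_{y,z,x}$, $\gamma_{z,x,y}$ is nonzero, then all three are equal. This gives P7. ∎

**Lemma 1.8.** *Assume that $W$ has a bounding family. Then P8, P12, P14 hold, and every left cell meets $\mathcal D$.*

If $\gamma_{x,y,z}\ne0$, then $h_{x,y,z^{-1}}\ne0$, so $z^{-1}\le_{\mathcal L}y$ and $z\le_{\mathcal L}x^{-1}$. By P7 the cyclic permutations of these two relations also hold. The six relations together give P8.

Let $y\in W$. By 1.7(a) there is $d\in\mathcal D$ with $\gamma_{y^{-1},y,d}\ne0$. By P8 we have $d\sim_{\mathcal L}y$ and $y\sim_{\mathcal L}d^{-1}$. So the left cell of $y$ meets $\mathcal D$. Also $y\sim_{\mathcal L}d^{-1}\sim_{\mathcal R}y^{-1}$, which gives P14.

Let $W_I$ be a standard parabolic subgroup, with $\mathbf a$-function $\mathbf a_I\le\mathbf a$. By 1.7, $W$ satisfies $(*)$, hence so does $W_I$. We may therefore apply the previous paragraph to $W_I$. For $y\in W_I$ we obtain $d\in W_I$ with $d\sim_{\mathcal L}y$ and $\mathbf a_I(y)=\mathbf a_I(d)=\Delta(d)$. Then $\mathbf a(y)=\mathbf a(d)\le\Delta(d)=\mathbf a_I(y)$, which gives P12. ∎

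**Lemma 1.9.** *If $W$ satisfies P1, P4, P15, then it satisfies P9, P10, P11.*

Lemmas 1.7 and 1.8 apply. Suppose that $h_{x,w,y}\ne0$ and $\mathbf a(w)=\mathbf a(y)=m$. For $d\in\mathcal D$ with $\mathbf a(d)=m$ we have $F_{x,w,y^{-1},d^{-1}}=0$. By P4, only elements $u$ with $\mathbf a(u)=m$ contribute to this sum. The coefficient of $v'^m$ gives
$$\sum_uh_{x,w,u}\,\gamma_{u,y^{-1},d}=\sum_u\gamma_{w,y^{-1},u^{-1}}\,h_{x,u,d^{-1}}.$$
Multiply by $n_d$ and sum over these $d$. By 1.7(a) and 1.7(d), the left side becomes $h_{x,w,y}\ne0$. So $\gamma_{w,y^{-1},u^{-1}}\ne0$ for some $u$, and P8 gives $w\sim_{\mathcal L}y$.

Applying $\flat$ gives the same conclusion for right multiplication. By P4, $\mathbf a$ is constant along any chain of generating relations whose ends have the same $\mathbf a$-value. The lemma follows. ∎

**Lemma 1.10.** *If $W$ satisfies P1, P4 and (D), then it satisfies P2, P3, P5, P6, P13.*

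By P8, a nonzero term in 1.7(a) has $d\sim_{\mathcal L}x^{-1}$. By (D) there is at most one such term. Thus there is none if $xy\ne1$. If $xy=1$, there is exactly one, and it satisfies $\gamma_{y^{-1},y,d}\,n_d=1$ and $d\sim_{\mathcal L}y$. This gives P2, P3, P5, P13.

For $d\in\mathcal D$, P13 gives $\gamma_{d^{-1},d,d}\ne0$. Then $d\sim_{\mathcal L}d^{-1}$ by P8, and $d=d^{-1}$ by (D). ∎

## 2. The main results

**2.1.** For positive integers $k,k'$ we attach to $W$ the weighted Coxeter groups
$$W(k)=W*(\langle r\rangle\times\langle q\rangle),\qquad W(k,k')=(W\times\langle q\rangle)*\langle r\rangle*\langle r'\rangle,$$
where $L(q)=1$, $L(r)=k$, $L(r')=k'$.

**Theorem 2.2.** *Assume that $r\not\sim_{\mathcal{LR}}rq$ in $W(k)$ for each $k$ with $1\le k<N$. Then $W$ satisfies P1, P4, P7, P8, P12, P14.*

By 1.6–1.8 it suffices to prove $(*)$. Suppose that $u\le_{\mathcal L}z$ and $k:=\Delta(u)<\mathbf a(z)$. Then $z\ne1$, so $u\ne1$ and $1\le k<N$.

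We work in $W(k)$. In the factor $\langle r\rangle\times\langle q\rangle$ we have $\mathbf a(r)\ge k=\Delta(u)$, so 1.3(a) gives $r\le_{\mathcal{LR}}u$. We also have $\Delta(rq)=k+1\le\mathbf a(z)$, so 1.3(a) with the factors interchanged gives $z\le_{\mathcal{LR}}rq$. Thus
$$r\le_{\mathcal{LR}}u\le_{\mathcal L}z\le_{\mathcal{LR}}rq\le_{\mathcal L}r,$$
contrary to the assumption. ∎

**Theorem 2.3.** *Assume that $W$ satisfies P1 and P4, and that $W(k,k')$ satisfies (R) for $1\le k\le N$ and $1\le k'\le N+1$. Then $W$ satisfies P9, P10, P11, P15.*

By 1.9 it suffices to prove P15. Suppose that $\mathbf a(w)=\mathbf a(y)=m$ and $F_{x,w,x',y}\ne0$. Let $k$ be as in 1.5. We work in $W(k,m+1)$ and put $g=wqrx'$. By 1.5,
$$yq\le_{\mathcal L}g\le_{\mathcal R}wq.$$

By 1.8 there is $d\in\mathcal D$ with $d\sim_{\mathcal L}y$; it has $\Delta(d)=m$. By 1.4(a), in $W\times\langle q\rangle$ we have
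$$\mathbf a(wq)\ge m+1,\qquad\Delta(dq)=m+1,\qquad dq\le_{\mathcal L}yq.$$
Since $L(r')=m+1$, two applications of 1.3(a) give
$$wq\le_{\mathcal{LR}}r'\le_{\mathcal{LR}}dq\le_{\mathcal L}yq.$$
Hence $yq\sim_{\mathcal{LR}}g$, and (R) gives $\mathcal R(g)=\mathcal R(yq)$. In particular $q\in\mathcal R(g)$.

In a free product, the right descents of an element are those of its last syllable. The last syllable of $g$ is $x'\in W$ if $x'\ne1$, and is $r$ if $x'=1$. In either case $q\notin\mathcal R(g)$, a contradiction. ∎

**Theorem 2.4.** *The following are equivalent.*

(i) *P1 is universal.*

(ii) *(C) is universal.*

(iii) *There is a function $f:\mathbf N\to\mathbf N$ such that $L(t)\le f(L(s))$ whenever $s,t$ are simple reflections in the same two-sided cell of a weighted Coxeter group.*

(iv) *P1, P4, P7, P8, P12, P14 are universal.*

Assume (iv). Then (i) holds. For a simple reflection $s$, P1 gives $\mathbf a(s)=L(s)$. For distinct commuting $s,t$ we have $\mathbf a(st)\ge L(s)+L(t)$. So P4 gives (ii), and also (iii) with $f$ the identity. Theorem 2.2 shows that (ii) implies (iv).

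*We show that (iii) implies (iv).* Suppose that $(*)$ fails in some $W$. Then there are $u\le_{\mathcal L}z$ with $1\le k:=\Delta(u)<\mathbf a(z)$. Put $(W_0,u_0,z_0)=(W,u,z)$, and for $j\ge1$ put
$$W_j=W\times\langle q_j\rangle,\qquad L(q_j)=j,\qquad u_j=uq_j,\qquad z_j=zq_j.$$
By 1.4(a) we have $u_j\le_{\mathcal L}z_j$, $\Delta(u_j)=k+j$ and $\mathbf a(z_j)\ge k+j+1$.

Form the free product of $W_0,\dots,W_{M-1}$ and $\langle r_0\rangle,\dots,\langle r_M\rangle$, where $L(r_j)=k+j$. By 1.3(a), for $0\le j<M$,
$$r_j\le_{\mathcal{LR}}u_j\le_{\mathcal L}z_j\le_{\mathcal{LR}}r_{j+1}\le_{\mathcal{LR}}r_j.$$
So $r_0\sim_{\mathcal{LR}}r_M$, and $k+M\le f(k)$ for every $M$, which is absurd. Thus $(*)$ is universal, and (iv) follows from 1.6–1.8.

*We show that (i) implies (iv).* Fix $W$ and $m\ge0$. By 1.7 and 1.8, it suffices to construct a subgroup $U_m$ satisfying the three conditions of 1.6.

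Let $G$ be the free product of $W$ with countably many groups of order 2, infinitely many of each positive weight. It is the directed union of the weighted Coxeter groups $G_1$ formed by $W$ and finitely many of these factors. Its Hecke algebra is the union of the $\mathcal H(G_1)$, so $c_x$, $\pi_j$ and $\tau$ are defined on it.

Let $Y$ be the set of $y\in G$ which satisfy $\mathbf a(y)\ge m$ in some $G_1$. Let $\mathcal I=\sum_{y\in Y}\mathcal H(G)c_y$. Let $U$ be the additive group generated by all $\pi_j(c_xc_y)$ with $x\in G$, $y\in Y$, $j\in\mathbf Z$. We claim:

(a) $\mathcal AU=\mathcal I$;

(b) $\deg\tau(\eta)\le-m$ for all $\eta\in U$.

Take $x\in G$ and $y\in Y$. Choose $G_1$ containing both, and large enough that $\mathbf a(y)\ge m$ in $G_1$. By bar-invariance,
$$c_xc_y=\sum_{j\ge0}e_j\xi_j,\qquad\text{where }\xi_j=\pi_j(c_xc_y)=\pi_{-j}(c_xc_y).$$

We prove (a). Clearly $\mathcal I\subset\mathcal AU$, so we must show that each $\xi_j$ lies in $\mathcal I$. For $k\ge1$ choose a free generator $r\notin G_1$ of weight $k$. By 1.2(a),
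$$\sum_{j\ge k}e_{j-k}\,\xi_j=c_xc_rc_y-c_{xry}.$$
By 1.3(b) we have $xry\in Y$, so the right side lies in $\mathcal I$. Decreasing induction on $k$ gives $\xi_k\in\mathcal I$ for all $k\ge1$. Since $c_xc_y\in\mathcal I$, we also have $\xi_0\in\mathcal I$.

We prove (b). Put $\tau_i=\tau(\xi_i)\in\mathcal A$; we may assume that these are not all zero. Choose $j$ for which $\delta=\deg\tau_j$ is as large as possible. We must show that $\delta\le-m$.

Let $G_1'$ be $G_1$ with weight function $3L$. Its polynomials $p$ and $h$ are obtained from those of $G_1$ by $v\mapsto v^3$. In particular $\mathbf a(y)\ge3m$ in $G_1'$. In $G_1'*\langle r\rangle$ with $L(r)=k=3j+1$, formula 1.2(b) reads
$$p_{1,xry}=\sum_{i\ge0}\bigl(v^{-k}e_{3i}-\{v^{-k}e_{3i}\}\bigr)\,\tau_i(v^3).$$
The factor in parentheses has degree $-|k-3i|$. This is $-1$ for $i=j$ and at most $-2$ for $i\ne j$. Hence $\Delta(xry)=1-3\delta$. By 1.3(b) and P1 for $G_1'*\langle r\rangle$,
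$$3m\le\mathbf a(xry)\le1-3\delta.$$
Since $\delta$ is an integer, $\delta\le-m$, and (b) follows.

Now put $U_m=U\cap V$, where $V\subset\mathcal H(W)$ is as in 1.6. Taking $x=1$ shows that $V_m\subset U_m$. By (a), $\mathcal AU_m=\mathcal I\cap\mathcal H(W)$, which is a left ideal of $\mathcal H(W)$. The third condition of 1.6 follows from (b). ∎

**Theorem 2.5.** *The following are equivalent.*

(i) *(R) is universal.*

(ii) *P4 and P9 are universal.*

(iii) *P1 and P9 are universal.*

(iv) *P1 and P15 are universal.*

(v) *P1, P4, P7–P12, P14, P15 are universal.*

Assume (i). If $s\ne t$ are commuting simple reflections, then $st\le_{\mathcal L}s$ and $\mathcal R(st)\ne\mathcal R(s)$. So (C) is universal, and (v) follows from 2.2 and 2.3.

Clearly (v) implies (iii) and (iv). By 2.4, (iii) implies (ii). By 2.4 and 1.9, (iv) implies (ii).

Finally assume (ii), and let $x\le_{\mathcal L}y$ and $x\sim_{\mathcal{LR}}y$. Then $\mathbf a(x)=\mathbf a(y)$ by P4, so $x\sim_{\mathcal L}y$ by P9. By 0.2(b) we have $\mathcal R(x)=\mathcal R(y)$. Thus (i) holds. ∎

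**Corollary 2.6.** *The following are equivalent.*

(i) *P1–P15 are universal.*

(ii) *P1, P9, P13 are universal.*

(iii) *(R) and (D) are universal.*

Clearly (i) implies (ii). Since (D) is part of P13, (ii) implies (iii) by 2.5. By 2.5 and 1.10, (iii) implies (i). ∎

**2.7.** For a given $W$, only finitely many auxiliary groups are needed. Suppose that $W$ satisfies (D), and that the groups $W(k)$ and $W(k,k')$ with $1\le k,k'\le N+1$ satisfy (R). Then $W$ satisfies P1–P15, by 2.2, 2.3 and 1.10. If $W$ is finite, the results of [L3] therefore apply to it. In particular, the longest element acts on each two-sided cell module as a power of $v$ times a signed involution of the basis.

## References

[B] C. Bonnafé, *Cells and cacti*, Int. Math. Res. Not. (2016), 5775–5800.

[CH] X. Chen and H. Hu, *Boundedness of Lusztig's a-function for Coxeter groups of finite rank*, Invent. Math. (2026); arXiv:2503.06432.

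[DP] F. Dos Santos and J. Parkinson, *Cells, cacti, and the asymptotic algebra*, arXiv:2611.07439.

[EW] B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014), 1089–1136.

[GX] J. Gao and X. Xie, *Conjectures P1–P15 for hyperbolic Coxeter groups of rank 3*, J. Algebra 567 (2021), 139–195.

[G] M. Geck, *On Iwahori–Hecke algebras with unequal parameters and Lusztig's isomorphism theorem*, Pure Appl. Math. Q. 7 (2011); arXiv:0711.2522.

[GP1] J. Guilhot and J. Parkinson, *A proof of Lusztig's conjectures for affine type $G_2$ with arbitrary parameters*, arXiv:1711.06551.

[GP2] J. Guilhot and J. Parkinson, *Balanced representations, the asymptotic Plancherel formula, and Lusztig's conjectures for $\tilde C_2$*, arXiv:1803.11067.

[HX] J. Hu and S. Xue, *The optimal bound of Lusztig's a-functions for Coxeter groups of finite rank*, arXiv:2612.49527.

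[L1] G. Lusztig, *On a theorem of Benson and Curtis*, J. Algebra 71 (1981), 490–498.

[L2] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003; arXiv:math/0208154.

[L3] G. Lusztig, *Action of longest element on a Hecke algebra cell module*, Pacific J. Math. 279 (2015), 383–396.

[M] A. Mathas, *On the left cell representations of Iwahori–Hecke algebras of finite Coxeter groups*, J. London Math. Soc. 54 (1996), 475–488.

[SY] J. Shi and G. Yang, *The weighted universal Coxeter group and some related conjectures of Lusztig*, J. Algebra 441 (2015), 678–694.

[X] X. Xie, *Conjectures P1–P15 for Coxeter groups with complete graph*, Adv. Math. 379 (2021), 107565.
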